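\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Differential descent and the Hasse principle for torsors under abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\AK}{\mathbf{A}_K}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Zh}{\hat{\mathbb{Z}}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Con}{Con}
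\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ have characteristic $0$. We prove that over $k(t)$, Voloch's differential descent cuts out exactly the rational points of every non-isotrivial curve of genus one, and of every torsor under an abelian variety with bijective Kodaira--Spencer map. So it detects the whole Tate--Shafarevich group, including the divisible part. We also prove that it is not the only obstruction in general. Over every function field of one variable with algebraically closed constants, we give a curve of genus one with no rational point, but with an adelic point which survives every torsor under every differential algebraic group.
\end{abstract}

\section{Introduction and background}

Throughout, $k$ is a field of characteristic $0$, $K$ is the function field of a smooth projective geometrically connected curve over $k$, and $\delta=d/dt$ for some $t\in K\setminus k$. A variety $X$ over $K$ can have points in all the completions $K_v$ and none in $K$. Voloch \cite{Voloch} proposed to account for this by descent along torsors under differential algebraic groups. The adelic points which survive form a set $X(\AK)^{\delta}$ containing $X(K)$, and the basic problem is whether this ``differential descent obstruction'' is the only one. He showed that it is for integral points on affine varieties, and for rational points on most curves. To our knowledge the problem has remained open for torsors under abelian varieties, and no counterexample was known for any variety.

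Here is our first result. The definitions are collected after the statements.

\begin{Theorem}\label{thm:exact}
Let $K=k(t)$ and let $A$ be a full abelian variety over $K$, for example an elliptic curve with $j(A)\notin k$, or an abelian variety with bijective Kodaira--Spencer map. Let $X$ be a torsor under $A$, or any variety with a quasi-affine morphism to such a torsor. Then $X(\AK)^{\delta}=X(K)$.
\end{Theorem}

\begin{Remark}
(i) Let $A$ be a non-isotrivial elliptic curve over $\mathbb{C}(t)$. Its Tate--Shafarevich group is the Brauer group $(\mathbb{Q}/\mathbb{Z})^{b_2-\rho}$ of the associated elliptic surface \cite{Grothendieck}, and is infinite as soon as $p_g>0$. By divisibility, a locally soluble torsor has locally soluble $n$-coverings for every $n$. So ordinary descent detects no nonzero element of this group, whereas differential descent detects them all.
\newline
(ii) The torsors $\delta y=\varphi$, with $\varphi$ an everywhere defined differential polynomial function, are effective when such functions separate points. This happens on affine varieties and on non-isotrivial curves of genus at least $2$ \cite{BuiumII}. It never happens on a nonzero abelian variety, where these functions are constant on the cosets of the Manin kernel \cite{BuiumI}. We replace functions by sections of an ample line bundle, which turns out to acquire a connection on the jet space. The only groups needed are the groups of constant points of $\Ga^r\rtimes\Gm$.
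\end{Remark}

The second result gives a negative answer to the general problem. It also shows that the hypothesis on $A$ cannot be dropped.

\begin{Theorem}\label{thm:counter}
Let $k$ be algebraically closed and $K$ arbitrary. There is a smooth projective curve $X$ of genus one over $K$, with constant $j$-invariant, such that $X(K)=\emptyset$ and $X(\AK)^{\delta}\neq\emptyset$. For $K=k(t)$ one can take the smooth model of
$$(t^2+1)\,y^2=(t^2-1)^2x^4+(t^2-1)x^2+1.$$
\end{Theorem}

In Theorem \ref{thm:counter} the groups are not assumed to be linear, connected or finite-dimensional. Theorem \ref{thm:exact} can be transferred to any function field as follows.

\begin{Corollary}\label{cor}
Let $K$ be arbitrary, and let $X$ have a quasi-affine morphism to a torsor under a full abelian variety over $K$. An adelic point of $X$ is rational if and only if it survives differential descent on the Weil restriction of $X$ to $k(t)$.
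\end{Corollary}

\vspace{3mm}
\noindent
We now give the definitions, in the language of \cite{BuiumJets}. A \emph{$\delta$-scheme} is a $K$-scheme $Z$ with a derivation $\partial$ of $\cO_Z$ extending $\delta$. For a variety $X$, the jet space $X^\infty$ is the $\delta$-scheme such that $\delta$-morphisms $Z\to X^\infty$ correspond to $K$-morphisms $Z\to X$. It is the inverse limit of the finite jet spaces $J^nX$ along affine maps. Here $J^1X(R)=X(R[\varepsilon])$, where $\varepsilon^2=0$ and $K$ acts on $R[\varepsilon]$ through $a\mapsto a+\varepsilon\delta a$. A derivation on $Z$ extending $\delta$ is thus a section $Z\to J^1Z$. The derivation $\delta$ extends canonically to $\bar K$ and to each $K_v$, and a point of $X(K_v)$ is a $\delta$-morphism $\Spec K_v\to X^\infty$.

A \emph{differential algebraic group} is a closed $\delta$-subgroup scheme $G$ of $H^\infty$, for some algebraic group $H$ over $K$. By \cite{Pillay97} this includes all the groups of \cite{Kolchin}. A \emph{$G$-torsor} over $Z$ is a $\delta$-scheme (or algebraic space with derivation) $Y\to Z$, with a right action of $G$ compatible with the derivations, which is \'etale locally isomorphic to $Z\times G$ once the derivations are forgotten.

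\begin{Definition}
A point $(P_v)\in X(\AK)$ \emph{survives} a $G$-torsor $Y\to X^\infty$ if there is a $G$-torsor over $K$ which, for every place $v$ of $K/k$, becomes isomorphic over $K_v$ to the fibre $Y_{P_v}$. We write $X(\AK)^{\delta}$ for the set of adelic points which survive all torsors under all differential algebraic groups over $K$.
\end{Definition}

For an abelian variety $A$, the group $J^nA$ is an extension of $A$ by a vector group $V_n$. It is classified by a linear map $c_n:V_n^*\to H^1(A,\cO_A)$. Up to sign, $c_1$ is the Kodaira--Spencer map $H^0(A,\Omega^1)\to H^1(A,\cO_A)$.

\begin{Definition}
$A$ is \emph{full} if $c_n$ is surjective for some $n$, and hence for all large $n$.
\end{Definition}

We will use four known results. The first is \cite[Th\'eor\`eme 2.4.1]{Laumon}.

\begin{Fact}\label{fact:laumon}
The universal vector extension $A^\natural$ of an abelian variety in characteristic $0$ satisfies $H^1(A^\natural,\cO)=0$.
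\end{Fact}

The second is a form of duality on curves \cite[Chapter II]{SerreAG}. The symbol $\Res_v$ includes the trace from the residue field $k_v$ to $k$.

\begin{Fact}\label{fact:res}
Let $\Sigma$ be a finite nonempty set of places and $\cO_\Sigma$ the ring of functions regular outside $\Sigma$. If $(a_v)\in\prod_{v\in\Sigma}K_v$ satisfies $\sum_{v\in\Sigma}\Res_v(ha_v\,dt)=0$ for all $h\in\cO_\Sigma$, then there is $a\in K$ with $a=a_v$ for all $v\in\Sigma$.
\end{Fact}

The third is due to Steinberg and Springer \cite[III.2.3, III.2.4]{SerreGC}.

\begin{Fact}\label{fact:steinberg}
Let $k$ be algebraically closed and let $F$ be $K$ or $K_v$. Torsors under connected linear algebraic groups over $F$ are trivial. For any surjection $H\to H'$ of algebraic groups over $F$, every $H'$-torsor over $F$ lifts to an $H$-torsor.
\end{Fact}

For the fourth, recall that an algebraic group is \emph{anti-affine} if all its regular functions are constant. Such a group is connected and commutative, and its linear representations are trivial.

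\begin{Fact}\label{fact:aut}
(i) \cite{Raynaud} Over a smooth quasi-projective variety, torsors under algebraic groups are quasi-projective varieties, and torsors under abelian varieties are induced from finite subgroups.
\newline
(ii) \cite[Theorem 4.2]{BrionAut} If $Q$ is an $H$-torsor over a smooth projective variety, the $H$-equivariant automorphisms of $Q$ (which may move the base) form a group scheme $\Aut^H(Q)$, locally of finite type. Its Lie algebra consists of the $H$-invariant vector fields on $Q$.
\newline
(iii) (Rosenlicht; see \cite{BrionAnti}) A connected algebraic group is generated by a connected linear normal subgroup and an anti-affine subgroup.
\end{Fact}

\section{Proofs of the main results}

A \emph{connection} on a line bundle over a $\delta$-scheme is an additive operator $\nabla$ on its sheaf of sections with $\nabla(fs)=\partial(f)s+f\nabla s$. Theorem \ref{thm:exact} rests on the following criterion. The use of residues to show that adelic values are global goes back to \cite{HV} and \cite{Voloch}. The new difficulty is that we know these values only up to an unknown scalar at each place.

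\begin{Proposition}\label{prop}
Let $K=k(t)$. Suppose that $X$ has an ample line bundle $\cL$ whose pullback to $X^\infty$ has a connection $\nabla$. Then $X(\AK)^\delta=X(K)$.
\end{Proposition}

\begin{proof}
Replacing $\cL$ by a power, we choose generating sections $s_0,\dots,s_n$ which define an immersion $X\to\mathbb{P}^n$. Let $(P_v)\in X(\AK)^\delta$. The fibre $\cL_v$ of $(\cL,\nabla)$ at $P_v$ is a one-dimensional differential module over $K_v$.

Given global sections $\sigma_1,\dots,\sigma_r$ of $\cL$, with $r\geq 0$, consider the equations
$$\nabla e=0,\qquad \nabla y_j=\sigma_j\quad(1\le j\le r),$$
where $e$ is a generator of $\cL$ and the $y_j$ are elements of $\cL$. They define a torsor over $X^\infty$ under the group of constant points of $\Ga^r\rtimes\Gm$, which acts by $e\mapsto ce$, $y_j\mapsto y_j+d_je$. Over a differential field, every torsor under this group arises in the same way from a one-dimensional differential module $N$ and elements $n_1,\dots,n_r\in N$. Two such torsors are isomorphic exactly when some isomorphism of the modules matches the $n_j$ modulo the image of $\nabla$.

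Take first $r=0$. We obtain $a\in K$ with $\cL_v\cong(K_v,\delta+a)$ for all $v$. After replacing $\nabla$ by $\nabla-a$, each $\cL_v$ has a generator $e_v$ with $\nabla e_v=0$, unique up to $k_v^\times$. Write
$$s_i(P_v)=a_{i,v}e_v,\qquad a_{i,v}\in K_v.$$

We claim that all the $a_{i,v}$ lie in $\cO_v$ for $v$ outside a finite set $\Sigma_0$, which we take to contain $\infty$. Cover $X$ by finitely many affine open sets, on each of which $\cL$ has a generator $e$. The functions $s_i/e$ and $\nabla e/e$ are given by finitely many differential polynomials in the affine coordinates. For almost all $v$, their coefficients lie in $\cO_v$, the point $P_v$ has integral coordinates in one of the charts, and $\cO_v=k_v[[z]]$ with $\delta=d/dz$. In that chart $\nabla e=\alpha e$ at $P_v$, with $\alpha\in\cO_v$. So $e_v$ is a constant multiple of $\exp(-\int_0^z\alpha)\,e$, which proves the claim.

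Fix a finite set $\Sigma\supseteq\Sigma_0$. For finite $\Phi\subset\cO_\Sigma$, let $M_\Phi$ be the $k$-subspace of $\prod_{v\in\Sigma}k_v$ consisting of the $(c_v)$ such that
\begin{equation}\label{eq:res}
\sum_{v\in\Sigma}\Res_v(h\,c_va_{i,v}\,dt)=0\qquad(h\in\Phi,\ 0\le i\le n).
\end{equation}
We show that $M_\Phi$ contains a vector with no zero coordinate. Apply survival to the torsor attached to the sections $hs_i$. This gives a module $N$ over $K$ and elements $n_{h,i}\in N$. Write $N=(K,\delta+b)$. Since $N$ is trivial over every $K_v$, the form $b\,dt$ has only simple poles, with integer residues. On the projective line such a form is a logarithmic differential, so we may assume $N=(K,\delta)$. The local isomorphism $\cL_v\to K_v$ sends $e_v$ to some $c_v\in k_v^\times$, and
$$h\,c_va_{i,v}-n_{h,i}\in\delta K_v\quad\text{for every }v.$$
For $v\notin\Sigma$ the form $hc_va_{i,v}\,dt$ is regular. So the residue theorem for $n_{h,i}\,dt$ gives (\ref{eq:res}).

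The $M_\Phi$ form a downward directed family of subspaces of a finite-dimensional space, so one of them is contained in all the others. Hence a single vector $(c_v)$, with no zero coordinate, satisfies (\ref{eq:res}) for all $h\in\cO_\Sigma$. By Fact \ref{fact:res} there are $a_i\in K$ with $a_i=c_va_{i,v}$ for all $v\in\Sigma$. The point $P=(a_0:\dots:a_n)$ then equals $P_v$ for all $v\in\Sigma$, and in particular lies in $X(K)$. As $P=P_\infty$, it does not depend on $\Sigma$. So $P=P_v$ for every $v$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm:exact}.}
\newline
Let $X_0$ be a torsor under $A$. For large $n$ the extension $J^nA$ is the pushout of $A^\natural$ along the injective map dual to $c_n$. It is therefore the product of $A^\natural$ and a vector group, and $H^1(J^nA,\cO)=0$ by Fact \ref{fact:laumon}. Since $X_0\cong A$ over $\bar K$, we get
$$H^1(X_0^\infty,\cO)=\varinjlim H^1(J^nX_0,\cO)=0.$$
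The obstruction to a connection on a line bundle with transition functions $g_{ij}$ is the class of the cocycle $\partial g_{ij}/g_{ij}$ in this group. So an ample bundle on $X_0$ has a connection on $X_0^\infty$. Its pullback along a quasi-affine morphism $X\to X_0$ is ample and has a connection on $X^\infty$. Now apply Proposition \ref{prop}. \qed

\vspace{5mm}
\noindent
For Theorem \ref{thm:counter} we need a description of torsors by data of finite type. A \emph{presentation} is a pair $(H,S)$, where $H$ is an algebraic group over $K$ and $S\subseteq J^1H$ is a closed subgroup which maps onto $H$. The kernel of $J^1H\to H$ is the vector group $\fh=\Lie H$, and
$$W=S\cap\fh$$
is an $H$-stable subspace. Let $G(H,S)\subseteq H^\infty$ be the group defined by the differential equation $j^1h\in S$, where $j^1h$ is the first jet of $h$.

Let $Q\to Z$ be an $H$-torsor, with $Z$ smooth or the jet space of a smooth variety. We have the sequence of \cite{Atiyah},
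$$0\to\ad Q\to\At Q\to T_Z\to0,$$
where $\At Q$ is the sheaf of $H$-invariant $K$-linear vector fields on $Q$. We also write $W$ for the subbundle of $\ad Q$ that it defines. Now $J^1Q\to J^1Z$ is a $J^1H$-torsor, and $J^1Q\to Q$ is an affine bundle under $T_Q$. Dividing first by $W$ and then by $S/W=H$, we see that
$$\Con(Q)=J^1Q/S$$
is an affine bundle over $Z$ under $\At Q/W$. It maps to $J^1Z$, with linear part $\At Q/W\to T_Z$. If $Z$ is a $\delta$-scheme, an \emph{$S$-connection} on $Q$ is a section $R$ of $\Con(Q)$ lifting $\partial:Z\to J^1Z$. Equivalently, it is an $S$-subtorsor of $\partial^*J^1Q$. Two $S$-connections differ by a section of $\ad Q/W$, and over a field one always exists.

\begin{Lemma}\label{lem:pres}
Every differential algebraic group is isomorphic to some $G(H,S)$. Torsors under $G(H,S)$ correspond, compatibly with base change, to pairs $(Q,R)$ consisting of an $H$-torsor and an $S$-connection.
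\end{Lemma}

\begin{proof}
Let $G\subseteq H_0^\infty$. Group schemes of this kind are reduced, so by the Ritt--Raudenbush theorem $G$ is defined by equations of some order $n$. Take for $H$ the image of $G$ in $J^nH_0$, and for $S$ its image in $J^1H$.

Given $(Q,R)$, let $Y(Q,R)$ be defined in the jet space of $Q$ relative to $Z$ by the equation $j^1q\in R$. The group $G(H,S)$ acts simply transitively on the solutions. In suitable local \'etale coordinates on $Q$ over $Z$, the equation expresses the derivatives of some coordinates as affine functions of the derivatives of the others. So $Y(Q,R)\to Q$ has sections locally, and $Y(Q,R)$ is a torsor. Conversely, a torsor $Y$ gives a pair $(Q,R)$ by extension of the structure group along $G\to H$ and $j^1:G\to S$. The natural equivariant map $Y\to Y(Q,R)$ is an isomorphism.
\end{proof}

Call $(H,S)$ \emph{minimal} if $W$ does not contain the Lie algebra of any nontrivial connected linear normal $K$-subgroup of $H$. The next lemma removes normal subgroups which are algebraic, and so contribute no cohomology. This kind of induction is used in \cite{Pillay17}, together with Kolchin's comparison of differential and ordinary Galois cohomology \cite[Chapter VII]{Kolchin}.

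\begin{Lemma}\label{lem:reduce}
Let $k$ be algebraically closed. An adelic point which survives all pairs $(Q,R)$ for all minimal presentations lies in $X(\AK)^\delta$.
\end{Lemma}

\begin{proof}
We use induction on $\dim H$. Suppose that $N\neq1$ is connected, linear and normal in $H$, with $\mathfrak n=\Lie N\subseteq W$. Let $H'=H/N$ and let $S'$ be the image of $S$ in $J^1H'$. A pair $(Q,R)$ for $(H,S)$ induces a pair $(Q',R')$ for $(H',S')$. It is enough to show that this is a bijection on isomorphism classes over $F=K$ and over $F=K_v$.

Given $(Q',R')$, lift $Q'$ to $Q$ by Fact \ref{fact:steinberg}. The map from $S$-connections on $Q$ to $S'$-connections on $Q'$ is a map of affine spaces over $F$ with surjective linear part. This proves surjectivity.

For injectivity, consider the preimage of $N$ in $S$. It is connected, and it maps to the vector group $\Lie H'\subseteq J^1H'$ with kernel $S\cap J^1N$. Vector groups have no nontrivial connected finite \'etale covers over $\bar K$, so this kernel is connected. It contains $\mathfrak n$, and is therefore the full preimage in $J^1N$ of a connected subgroup $N_0\subseteq N$.

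Let $\varphi'$ be an isomorphism between the pairs induced by $(Q_1,R_1)$ and $(Q_2,R_2)$. Over $\bar F$ write $Q_i=H$ and $R_i=\gamma_iS$, with $\gamma_i\in\fh\subseteq J^1H$. Lift $\varphi'$ to left multiplication by some $h\in H(\bar F)$. Then $\gamma_2^{-1}(j^1h)\gamma_1=sy$, with $s\in S$ and with $y\in J^1N$ lying over some $\bar y\in N$. For $n\in N(\bar F)$, the element $hn$ carries $R_1$ to $R_2$ if and only if $y\gamma_1^{-1}(j^1n)\gamma_1\in S$, that is, if and only if $\bar yn\in N_0$. So the lifts of $\varphi'$ to an isomorphism of pairs form a nonempty Galois-stable closed subvariety of $\Isom(Q_1,Q_2)$. It is a torsor under the group of automorphisms of $(Q_1,R_1)$ inducing the identity on $Q_1'$, which by the same computation is an $F$-form of $N_0$. By Fact \ref{fact:steinberg} it has an $F$-point.
\end{proof}

Let $C$ be the identity component of the centre of $H^\circ$. Let $H_1$ be generated by the commutator subgroup of $H^\circ$ and the unipotent radical of its largest connected linear subgroup. Then
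$$B=H^\circ/H_1$$
is a semiabelian variety. Since $H_1$ is semisimple modulo its unipotent radical, $U=(C\cap H_1)^\circ$ is a vector group.

\begin{Lemma}\label{lem:central}
If $(H,S)$ is minimal, then $W\subseteq\Lie C$ and $W\to\Lie B$ is injective.
\end{Lemma}

\begin{proof}
Let $M$ be the identity component of the kernel of the action of $H$ on $\fh/[\fh,W]$. Then $W\subseteq\Lie M$ and $[\fh,\Lie M]=[\fh,W]$. The commutator group $(H^\circ,M)$ is connected, linear and normal, with Lie algebra $[\fh,W]\subseteq W$. By minimality it is trivial, so $W\subseteq\Lie C$. The kernel of $W\to\Lie B$ is now $W\cap\Lie U$. This is the Lie algebra of a normal vector subgroup of $H$, so it is zero.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm:counter}.}
\newline
{\bf Step 1. The curve.} Choose coprime separable quadratic polynomials $f,g\in k[t]$ such that $K/k(t)$ is unramified above their roots. Then $K(\sqrt f,\sqrt g)$ has degree $4$ over $K$. Let $D$ be the smooth projective curve with function field $K(\sqrt{fg})$. It has positive genus. Let $E$ be the elliptic curve over $k$ given by
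$$y^2=x^4+\mu x^2+1,\qquad \mu^2\ne4,$$
with origin $o=(0,1)$. These curves meet infinitely many isogeny classes, so we can choose $\mu$ such that every morphism $D\to E$ is constant. Let $X$ be the smooth model of
$$g\,y^2=f^2x^4+\mu f x^2+1.$$
In the example of the theorem, $D$ is $w^2=t^4-1$, which has complex multiplication. The choice $\mu=1$ is allowed because $j(E)=35152/9$ is not an algebraic integer.

The commuting involutions $x\mapsto-x$ and $y\mapsto-y$ of $E$ have fixed points. They are $P\mapsto-P$ and $P\mapsto a-P$, for a point $a$ of order $2$. The curve $X$ is the twist of $E$ by these involutions along $K(\sqrt f,\sqrt g)/K$. So a $K$-point of $X$ is an equivariant morphism $p$ to $E$ from the curve with function field $K(\sqrt f,\sqrt g)$. The morphism $2p$ factors through $D$, so $p$ is constant. Its value would be fixed by translation by $a$, which is impossible. Thus $X(K)=\emptyset$. Similarly, the quadratic twist $A$ of $E$ by $\sqrt{fg}$ has $A(K)=E[2]$.

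\vspace{2mm}
\noindent
{\bf Step 2. The adelic point.} For a connected commutative algebraic group $M$, put $\Lambda(M)=\varprojlim M[n](\bar K)$ and $V(M)=\mathbb{Q}\otimes\Lambda(M)$. Write $\exp$ for the map $V(M)\to V(M)/\Lambda(M)=M(\bar K)_{\rm tors}$. Choose $e\in V(E)$ such that $\exp e=a$ and $2e$ is part of a $\Zh$-basis of $\Lambda(E)$.

The fundamental group of the projective line minus the roots of $fg$ has inertia generators $\gamma_1,\gamma_2$ at the roots of $f$ and $\gamma_3,\gamma_4$ at the roots of $g$, with the single relation $\gamma_1\gamma_2\gamma_3\gamma_4=1$. Let $\gamma_1,\gamma_2$ act on $V(E)$ by $x\mapsto-x$, and $\gamma_3,\gamma_4$ by $x\mapsto e-x$. We obtain an affine action of $\Gamma=\Gal(\bar K/K)$,
$$\sigma\cdot x=\chi(\sigma)x+s(\sigma).$$
Here $\chi$ is the character of $\sqrt{fg}$, and $s$ is a continuous cocycle with values in $\Zh e\subset V(A)$. Since $k$ is algebraically closed, a decomposition group $\Gamma_v$ is an inertia group. It acts trivially or through a single reflection, so it fixes some $b_v\in\frac12\Zh e$.

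For $m\ge1$, let $X_m$ be the $K$-form of $E$ on whose $\bar K$-points $\sigma$ acts by
$$P\mapsto\chi(\sigma)\sigma(P)+\exp(s(\sigma)/m).$$
It is a torsor under $A$, and $X_1=X$. The point $P_{v,m}=\exp(b_v/m)$ lies in $X_m(K_v)$. Multiplication by $n$ is a $K$-morphism $X_{mn}\to X_m$ taking $P_{v,mn}$ to $P_{v,m}$.

We will show that $(P_{v,1})\in X(\AK)^\delta$. By Lemmas \ref{lem:pres} and \ref{lem:reduce}, it is enough to consider a pair $(Q,R)$ over $X^\infty$ for a minimal presentation $(H,S)$. We may pull it back to any $X_m^\infty$ and prove that $(P_{v,m})$ survives it.

Let $\theta$ be a nonzero invariant vector field on $E$, defined over $k$. Over $\bar K$ we have
$$X_m^\infty=E\times\Spec\bar K[u_0,u_1,\dots],\qquad \partial=\delta+u_0\theta+\sum_{j\ge0}u_{j+1}\partial_j,$$
where $\partial_j=\partial/\partial u_j$ and $\delta$ acts on the scalars. The equations $u_j=0$ define a closed $\delta$-subscheme $T$, which is defined over $K$ and maps isomorphically to $X_m$. The points $P_{v,m}$ belong to $E(k)$, so their jets lie in $T$.

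\vspace{2mm}
\noindent
{\bf Step 3. Reduction to connected $H$.} The torsor $Q$ comes from a finite jet space, which over $\bar K$ is $E\times\mathbb{A}^n$. Every finite \'etale cover of $E\times\mathbb{A}^n$ is split by an isogeny of $E$. So for suitable $m$, the torsor $Q/H^\circ$ is geometrically trivial, and hence is pulled back from a torsor over $K$. Lift the latter to a pair $(Q_1,R_1)$ over $K$, using Fact \ref{fact:steinberg}. Now twist: replace $(H,S)$ by $(\Aut Q_1,\Aut R_1)$, and $(Q,R)$ by $(\Isom(Q_1,Q),\Isom(R_1,R))$. This affects neither survival nor the conclusion of Lemma \ref{lem:central}. After twisting, $Q/H^\circ$ has a section, so $(Q,R)$ is induced from a pair for $(H^\circ,S\cap J^1H^\circ)$.

Thus we may assume that $H$ is connected and that the conclusion of Lemma \ref{lem:central} holds. By Fact \ref{fact:aut}(i), after increasing $m$ we may also assume that over $\bar K$ the $B$-torsor $Q/H_1$ is induced from the maximal torus of $B$. As $\mathrm{Pic}(E\times\mathbb{A}^n)=\mathrm{Pic}(E)$, it is then pulled back from $E$.

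\vspace{2mm}
\noindent
{\bf Step 4. The Atiyah class is central.} We work over $\bar K$. Put $\partial_{-1}=\theta$, so that $[\partial_j,\partial]=\partial_{j-1}$ for $j\geq0$. For $j\ge-1$, let $\beta_j\in H^1(T,\ad Q)$ be the obstruction to lifting $\partial_j|_T$ to a section of $(\At Q)|_T$. Since $Q$ comes from a finite jet space, $\beta_j=0$ for large $j$.

\vspace{1mm}
\noindent
\emph{Claim. If $j\ge0$ and $\beta_j=0$, then $\beta_{j-1}$ is in the image of $H^1(T,\cO)\otimes W$.}

Let $\eta^2=0$ and $\partial\eta=0$, and let $\xi:T[\eta]\to X_m^\infty$ be given by $\xi^*\varphi=(\varphi+\eta\,\partial_j\varphi)|_T$. Note that
$$\xi^*(\partial\varphi)-\partial(\xi^*\varphi)=\eta\,(\partial_{j-1}\varphi)|_T.$$
A lift of $\partial_j|_T$ is an equivariant map $(Q|_T)[\eta]\to Q$ over $\xi$ which extends the inclusion. This map carries $R|_T$ to a section of $\xi^*\Con(Q)$ lying over the derivation $\partial\circ\xi^*$. The section $\xi^*R$ lies over $\xi^*\circ\partial$, and the two sections agree modulo $\eta$. Their difference is therefore $\eta$ times a section of $(\At Q/W)|_T$ lifting $\partial_{j-1}$. So $\beta_{j-1}$ vanishes in $H^1(T,\ad Q/W)$. As $W$ is central, the subbundle it defines is $\cO\otimes W$, and the claim follows.

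For $j\ge0$, the image of $\beta_j$ in $H^1(T,\cO)\otimes\Lie B$ is zero, because $Q/H_1$ is pulled back from $E$. Since $W\to\Lie B$ is injective, the claim and descending induction give $\beta_j=0$ for all $j\ge0$. One more application shows that $\beta_{-1}$ comes from $H^1(T,\cO)\otimes W$, and hence from $H^1(T,\cO)\otimes\Lie C$.

\vspace{2mm}
\noindent
{\bf Step 5. Reduction to a homogeneous torsor.} From now on we use only the restriction of $(Q,R)$ to $T$. We modify it, without changing its fibres at the $P_{v,m}$, so that $\theta$ lifts to an invariant vector field on $Q$.

Let $d\in H^1(T,\Omega^1)\otimes\Lie B=\Lie B$ be the Atiyah class of $Q/H_1$. It is $K$-rational, and we normalize signs so that the Atiyah class of a $\Gm$-torsor is its degree. By Step 3, $d$ is the differential of a cocharacter of $B$, with which we identify it. By Step 4, $d$ lies in the image of $\Lie C$. The maximal torus of $C$ maps isogenously onto the maximal torus of the image of $C$ in $B$. So a positive multiple of $d$ comes from a cocharacter of $C$ defined over $K$. Replacing $m$ by $mn$ replaces $d$ by $n^2d$. We can therefore assume that $d$ is the image of $-4m\lambda$ for some $K$-cocharacter $\lambda:\Gm\to C$.

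The group $\Gamma$ acts on $E(k)\subset X_m(\bar K)$ through the group of order $4m$ generated by $-1$ and translation by $\exp(e/m)$. The $P_{v,m}$ take only finitely many values in $E(k)$. Let $\Delta\subset E(k)$ be a free orbit of this finite group which avoids them. It is a $K$-rational divisor of degree $4m$ on $T$. Multiply $Q$ by the $C$-torsor $\lambda_*\cO(\Delta)$. This changes nothing outside $\Delta$, and it makes $d$ equal to zero.

We check that $R$ extends across $\Delta$. We have $J^1\Gm=\Gm\times\Ga$, and $J^1\lambda$ restricts to a lift $\tilde\lambda:\Gm\to J^1H$ of $\lambda$. As $\lambda$ is central, the preimage of $\lambda(\Gm)$ in $J^1H$ is $\tilde\lambda(\Gm)\times\fh$. Its intersection with $S$ maps onto $\lambda(\Gm)$, and so contains $\tilde\lambda(\Gm)$. Hence multiplication by $\lambda(\varphi)$ preserves $R$ whenever $\varphi$ is a unit with $\partial\varphi=0$. Over $\bar K$, the divisor $\Delta$ has local equations $\varphi\in k(E)$, and these satisfy $\partial\varphi=0$. So $R$ extends.

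For the new $Q$, the class $\beta_{-1}$ comes from an element of $H^1(T,\cO)\otimes\Lie C$ with zero image in $H^1(T,\cO)\otimes\Lie B$. That element lies in $H^1(T,\cO)\otimes\Lie U$, so $\theta$ lifts to $Q/U$. By Fact \ref{fact:aut}, over $\bar K$ some anti-affine group $M$ acts on $Q/U$ and maps onto the group of translations of $T$. On $M\times T$, the pullbacks of $Q$ by the action and by the projection are two lifts of one $H/U$-torsor. As $U$ is central, they differ by a $U$-torsor. The class of the latter is a morphism
$$M\to H^1(T,\cO)\otimes\Lie U,$$
which vanishes at the identity, and hence everywhere. So this $U$-torsor is trivial on $M'\times T$ for every affine open $M'\subseteq M$. Restricting to a tangent vector of $M$ at the identity which maps to $\theta$, we conclude that $\theta$ lifts to $Q$.

\vspace{2mm}
\noindent
{\bf Step 6. Automorphisms of the pair.} The identity component of $\Aut^H(Q)$ is defined over $K$. By Step 5 it maps onto the group $A$ of translations of $T$. Let $\hat A$ be minimal among its connected $K$-subgroups which map onto $A$. By Fact \ref{fact:aut}(iii), $\hat A$ is anti-affine. By Poincar\'e reducibility, its largest abelian variety quotient $A'$ is isogenous to $A$. If $N$ is the maximal torus of $\hat A$, we have an exact sequence
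$$0\to\Lambda(N)\to\Lambda(\hat A)\to\Lambda(A')\to0,$$
and the map $\hat A\to A$ identifies $V(A')$ with $V(A)$. We need two properties of $\hat A$.

\vspace{1mm}
\noindent
\emph{(a) The torsion points of $\hat A(\bar K)$ are automorphisms of $(Q,R)$.} Such a point $x$ covers translation by a point of $E(k)$, which preserves the derivation of $T$. So $x$ acts on the affine space of $S$-connections on $Q$ over $\bar K$. The linear part comes from the representation of $\hat A$ on the finite-dimensional space $H^0(T,\ad Q/W)$, and is trivial because $\hat A$ is anti-affine. Thus $x$ acts as a translation of finite order, that is, trivially.

\vspace{1mm}
\noindent
\emph{(b) $N$ has no nontrivial character, and hence no nontrivial cocharacter, over $K$.} Such a character gives an extension of $A'$ by $\Gm$, and so a $K$-point of the dual of $A'$. This point is torsion, since $A(K)$ is finite. So a positive multiple of the character extends to $\hat A$, and must be trivial.

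\vspace{2mm}
\noindent
{\bf Step 7. Lifting the cocycle.} We find a continuous cocycle $\hat s:\Gamma\to V(\hat A)$ lifting $s/m$, and elements $\hat b_v\in V(\hat A)$ lifting $b_v/m$, such that
\begin{equation}\label{eq:fix}
\sigma(\hat b_v)+\hat s(\sigma)=\hat b_v\qquad(\sigma\in\Gamma_v).
\end{equation}
Choose a finite Galois extension $L/K$ containing $\sqrt{fg}$, over which $N$ splits and $A'$ is constant. Let $D_L$ be the corresponding projective curve, which has positive genus, and let $\pi=\pi_1(D_L)$. Modulo its unipotent part, $\hat A_L$ is determined by finitely many $L$-points of a constant elliptic curve. These extend to morphisms on $D_L$, so the torsion of $\hat A_L$ is everywhere unramified. Also $s$ vanishes on the inertia groups of $L$, since they act on $V(E)$ by translations and have fixed points. Hence the action on $\Lambda(\hat A)$ and the cocycle $s$ both factor through $\Pi=\Gal(L^{\rm ur}/K)$, where $L^{\rm ur}$ is the maximal unramified extension of $L$. The group $\Pi$ contains $\pi$ with index $[L:K]$.

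Some positive multiple of $s/m$ takes values in $\Lambda(A')$. The obstruction to lifting it to $\Lambda(\hat A)$ lies in the continuous cohomology group $H^2(\Pi,\Lambda(N))$. Its restriction to $\pi$ is a $\Gal(L/K)$-invariant element of
$$H^2(\pi,\Lambda(N))=X_*(N)\otimes H^2(D_L,\Zh(1))=X_*(N)\otimes\Zh,$$
where $X_*(N)$ is the group of cocharacters. This element is zero by (b). By corestriction, the obstruction is killed by $[L:K]$. So a further multiple of $s/m$ lifts, and dividing in $V(\hat A)$ gives a cocycle $\hat s$ on $\Pi$.

The image of $\Gamma_v$ in $\Pi$ is finite. It acts by $x\mapsto\sigma(x)+\hat s(\sigma)$ on the fibre of $V(\hat A)\to V(A)$ above $b_v/m$, which is an affine space over $\mathbb{Q}$. The average of an orbit is the required $\hat b_v$.

\vspace{2mm}
\noindent
{\bf Step 8. The global torsor.} The group $\Gamma$ acts semilinearly on $(Q,R)$ over $\bar K$. Put
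$$\tilde\sigma=\exp(-\hat s(\sigma))\circ\sigma.$$
By (a) and the cocycle identity, this is another semilinear action on $(Q,R)$. It agrees with the first on an open subgroup of $\Gamma$. Since $\sigma$ sends $o\in X_m(\bar K)$ to $\exp(s(\sigma)/m)$, the new action preserves the fibre at $o$. By Galois descent, this fibre becomes a pair $(Q^*,R^*)$ over $K$.

By (a) again, $x_v=\exp(\hat b_v)$ is an isomorphism from the fibre at $o$ to the fibre at $P_{v,m}$. For $\sigma\in\Gamma_v$, equation (\ref{eq:fix}) gives
$$\sigma\circ x_v=\exp(\hat b_v-\hat s(\sigma))\circ\sigma=x_v\circ\tilde\sigma.$$
So $x_v$ descends to an isomorphism over $K_v$ between $(Q^*,R^*)$ and the fibre of $(Q,R)$ at $P_{v,m}$. This holds for every $v$, so the adelic point survives $(Q,R)$. \qed

\vspace{5mm}
\noindent
{\bf Proof of Corollary \ref{cor}.}
\newline
The variety $X$ is quasi-projective, so its Weil restriction $X'$ to $k(t)$ exists. We have $X'(k(t))=X(K)$ and $X'(\mathbf{A}_{k(t)})=X(\AK)$. Geometrically, a Weil restriction is the product of the conjugates under the $k(t)$-embeddings of $K$ in $\bar K$, and these embeddings commute with $\delta$. Fullness of abelian varieties and quasi-affineness of morphisms can be checked geometrically, and are preserved by finite products. So Theorem \ref{thm:exact} applies to $X'$. \qed

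\section{Further remarks and questions}

The hypothesis $K=k(t)$ was needed at one point in Proposition \ref{prop}, to know that a one-dimensional differential module which is trivial at every place is trivial. This fails in positive genus. We have not determined whether the Weil restriction in Corollary \ref{cor} can be omitted.

Proposition \ref{prop} applies to any quasi-projective $X$ over $k(t)$ with $H^1(X^\infty,\cO)=0$, and it would be useful to have a geometric description of these varieties. For abelian varieties of dimension greater than one which are neither full nor isotrivial, we do not know when differential descent is the only obstruction.

Finally, our proof uses infinitely many torsors. If $X$ is a non-isotrivial curve of genus one over $k(t)$ without rational points, is there a single torsor which no adelic point of $X$ survives?

\end{document}
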